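# Irreducibility of Charlier, Meixner and Krawtchouk polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_n(x;a)$, $M_n(x;\beta,c)$ and $K_n(x;N,q)$ be the Charlier, Meixner and Krawtchouk polynomials. We prove that there is an absolute constant $\kappa$ with the following property. For positive integers $n,\beta,m$, the polynomial $M_n(x;\beta,1/m)$ is irreducible over $\mathbb Q$ whenever
$$m\ge (2+\beta/n)^{\kappa},$$
and for positive integers $n,N,q$, the polynomial $K_n(x;N,q)$ is irreducible over $\mathbb Q$ whenever
$$n\le N/2\quad\text{and}\quad q-1\ge(2+N/n)^{\kappa}.$$
In particular, for fixed $\beta$ and any large integer $m$, the Meixner polynomials of all degrees are simultaneously irreducible. We also prove that $C_n(x;\pm1)$ is irreducible for every $n$, and that for each rational $a\ne0$ and all large $n$ the polynomial $C_n(x;a)$ is irreducible with Galois group $A_n$ or $S_n$.

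## 1. Introduction

In 1890 Stieltjes asked whether the Legendre polynomials are irreducible over $\mathbb Q$, apart from the factor $x$ in odd degree. Schur [Sc] treated the corresponding problem for Laguerre and Hermite polynomials, and Filaseta and Trifonov [FT] solved it for Bessel polynomials. Deng recently answered Stieltjes' question (see [N, §1]), and Nguyen-Dang [N] extended the result to many families of Jacobi polynomials.

The same problem arises for the classical orthogonal polynomials of a discrete variable. Write
$$(x)_k=x(x+1)\cdots(x+k-1),\qquad x^{\underline k}=x(x-1)\cdots(x-k+1).$$
The monic Charlier polynomials, the Meixner polynomials and the $q$-ary Krawtchouk polynomials are given by (see [KS])
$$C_n(x;a)=\sum_{k=0}^n\binom nk(-a)^{n-k}x^{\underline k},\tag{1.1}$$
$$\sum_{n\ge0}\frac{(\beta)_n}{n!}M_n(x;\beta,c)t^n=(1-t/c)^x(1-t)^{-x-\beta},\tag{1.2}$$
$$\sum_{n\ge0}K_n(x;N,q)t^n=(1+(q-1)t)^{N-x}(1-t)^x.\tag{1.3}$$

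Much less is known about these families. The closest earlier work is that of Cullinan [Cu], who used Newton polygons to obtain special cases of irreducibility for binary Krawtchouk polynomials. We know of no earlier result covering all degrees, or all large degrees, in any of the three families. The method of [N] bounds the resultant of two factors by means of a differential equation in $x$. The polynomials (1.1)–(1.3) satisfy difference equations instead, and these do not control the large prime divisors of that resultant.

In Section 2 we show that $C_n(x;\pm1)$ is irreducible for all $n\ge1$, and that for every rational $a\neq0$,
$$\operatorname{Gal}(C_n(x;a)/\mathbb Q)\supseteq A_n\quad\text{for all } n\ge n_0(a).\tag{1.4}$$

The main result is proved in Section 6. There is an absolute constant $\kappa$ such that, for positive integers $n,\beta,m,N,q$,
$$M_n(x;\beta,1/m)\ \text{ is irreducible if }\ m\ge(2+\beta/n)^\kappa,\tag{1.5}$$
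$$K_n(x;N,q)\ \text{ is irreducible if }\ n\le N/2\ \text{ and }\ q-1\ge(2+N/n)^\kappa.\tag{1.6}$$

For a single fixed degree, irreducibility at all large integer values of a parameter is a statement of a known type, going back to Runge [R], Sprindžuk [Sp] and Bombieri [B]. The point of (1.5) and (1.6) is that the threshold does not grow with $n$. We have not computed $\kappa$, and the method does not reach small $m$ or $q$. In particular, the binary Krawtchouk case remains open.

Sections 3–5 prepare the proof. In Section 3 we show that most zeros lie extremely close to integers. In Section 4 we bound the $p$-adic valuations of the polynomial of degree $n-1$ at these zeros. In Section 5 we use the idea of Gallagher's larger sieve [G] to limit how closely the zeros of a rational factor can approach integers. The final comparison of real and $p$-adic sizes is in the spirit of the work of Deng and Nguyen-Dang.

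Throughout, $p$ is a prime and $[x]$ is the integer part of $x$. We write $\langle n\rangle_p$ for the least nonnegative residue of $n$ modulo $p$, and $v_p$ for the valuation on $\overline{\mathbb Q}_p$ with $v_p(p)=1$. We freely use the estimates
$$\sum_{p\le x}\log p=O(x),\qquad \sum_{p\le x}\frac{\log p}p=\log x+O(1)\qquad(x\ge1).\tag{1.7}$$

## 2. Irreducibility of $C_n(x;a)$

Let $a=a_1/a_2\ne0$ with coprime integers $a_1$ and $a_2>0$, and write $C_n(x)=C_n(x;a)$. By (1.1), $\sum_n C_n(x)t^n/n!=e^{-at}(1+t)^x$. Hence
$$C_{j+1}(x)=(x-j-a)C_j(x)-ajC_{j-1}(x),\tag{2.1}$$
$$x^{\underline j}=\sum_{i=0}^j\binom jia^{j-i}C_i(x).\tag{2.2}$$
In this section $c_1,c_2,\ldots$ are positive constants depending only on $a$.

By (2.1), the zeros of $C_n$ are the eigenvalues of a tridiagonal matrix with entries $j+a$, $1$ and $aj$, where $j<n$. So every zero $\alpha$ of $C_n$ satisfies
$$|\alpha|\le c_1n.\tag{2.3}$$
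Also $a_2\alpha$ is an algebraic integer, since $a_2^nC_n(y/a_2)$ is monic and lies in $\mathbb Z[y]$.

The first lemma is a congruence of the kind studied by Carlitz [Ca].

**Lemma 2.1.** *Let $p\nmid a_1a_2$. Then*
$$C_n(x)\equiv(x^p-x-a)^{[n/p]}\,C_{\langle n\rangle_p}(x)\pmod p.$$
*Consequently $C_n$ has no factor in $\mathbb Q[x]$ of degree $d$ with $\langle n\rangle_p<d<p$.*

*Proof.* By (1.1), $C_p(x)\equiv x^p-x-a\pmod p$. The coefficients of (2.1) are periodic modulo $p$, and the last one vanishes modulo $p$ at $j=p$. Induction on $j$ therefore gives $C_{p+j}\equiv C_pC_j\pmod p$, and the congruence follows.

The Artin–Schreier polynomial $x^p-x-a$ is irreducible over $\mathbb F_p$. So a monic factor of $C_n$ of degree $d<p$ divides $C_{\langle n\rangle_p}$ modulo $p$, which forces $d\le\langle n\rangle_p$. ∎

**Lemma 2.2.** *Let $g$ be an irreducible factor of $C_n$ of degree $d$. Then $g$ has a complex zero $\alpha$ such that*
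$$|\alpha^{\underline j}|\le(c_2d)^n\qquad(0\le j\le n).$$

*Proof.* Let $\alpha$ be a zero of $g$ and put $u_j=a_2^jC_j(\alpha)$. These are algebraic integers, with $u_0=1$, $u_n=0$ and
$$a_1a_2j\,u_{j-1}=(a_2\alpha-a_2j-a_1)u_j-u_{j+1}.$$
By downward induction on $j$, the number $u_{n-1}$ divides $(a_1a_2)^{n-1-j}\frac{(n-1)!}{j!}u_j$. Taking $j=0$ gives
$$u_{n-1}\mid(a_1a_2)^{n-1}(n-1)!.\tag{2.4}$$

Let $p>d$ with $p\nmid a_1a_2$, and let $\mathfrak p\mid p$ be a prime of $\mathbb Q(\alpha)$. Its residue degree is less than $p$, so $\alpha^p-\alpha-a$ is a unit at $\mathfrak p$. Put $b=\langle n\rangle_p$. Lemma 2.1 gives $C_b(\alpha)\equiv0\pmod{\mathfrak p}$, and so $b\ge1$.

If $\mathfrak p\mid u_{n-1}$, the same lemma gives $C_{b-1}(\alpha)\equiv0\pmod{\mathfrak p}$. Running (2.1) backwards then gives $C_0(\alpha)\equiv0\pmod{\mathfrak p}$, which is false. Hence only primes with $p\le d$ or $p\mid a_1a_2$ contribute to $u_{n-1}$.

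Since $v_p((n-1)!)\le n/(p-1)$, it follows from (2.4) and (1.7) that $u_{n-1}$ divides a positive integer not exceeding $(c_3d)^n$. Taking norms, we can choose the complex zero $\alpha$ so that $|C_{n-1}(\alpha)|\le(c_3d)^n$.

By (2.1) and (2.3), for $1\le j<n$ we have
$$\max(|C_{j-1}(\alpha)|,|C_j(\alpha)|)\le\frac{c_4n}j\max(|C_j(\alpha)|,|C_{j+1}(\alpha)|).$$
As $n^n/n!\le e^n$, this gives $|C_j(\alpha)|\le(c_5d)^n$ for all $j\le n$. Now apply (2.2). ∎

**Theorem 2.1.** *Let $a$ be a nonzero rational number. For all sufficiently large $n$, the polynomial $C_n(x;a)$ is irreducible over $\mathbb Q$ and its Galois group contains $A_n$. If $a=\pm1$, it is irreducible for every $n\ge1$, and its Galois group contains $A_n$ for every $n\ge8$.*

*Proof.* Suppose that $C_n$ has an irreducible factor $g$ of degree $d\le n/2$.

First let $a=\pm1$. By the Sylvester–Schur theorem [E], the product $n(n-1)\cdots(n-d+1)$ has a prime divisor $p>d$. Then $\langle n\rangle_p<d<p$, contrary to Lemma 2.1.

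Now let $a$ be arbitrary and $n$ large. If $d>n/\log n$, the prime number theorem with its classical error term gives a prime $p\in(n-d,n]$. Here $p>n/2\ge d$, $p\nmid a_1a_2$ and $\langle n\rangle_p=n-p<d$. This again contradicts Lemma 2.1. So $d\le n/\log n$. Choose $\alpha$ as in Lemma 2.2.

Assume that $\alpha\notin\{0,1,\ldots,n-1\}$, and let $k$ be an element of this set nearest to $\alpha$. For the other elements $j$ we have $|\alpha-j|\ge|j-k|/2$. Thus
$$|\alpha^{\underline n}|\ge|\alpha-k|\,2^{-n}k!\,(n-1-k)!\ge|\alpha-k|\,(n/c_6)^n.$$
The norm of $a_2(\alpha-k)$ is a nonzero integer, so $|\alpha-k|\ge(c_7n)^{-d}$ by (2.3). Therefore
$$\Big(\frac{\log n}{c_2c_6}\Big)^n\le\Big(\frac n{c_2c_6d}\Big)^n\le(c_7n)^d\le e^{2n},$$
which is impossible for large $n$.

Assume instead that $\alpha=k\in\{0,1,\ldots,n-1\}$. Then $d=1$ and $k!=\alpha^{\underline k}\le c_2^n$, so $k=O(n/\log n)$. The sum
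$$(-a)^{-n}C_n(k)=\sum_j\binom nj\binom kj\,j!\,(-a)^{-j}$$
is symmetric in $n$ and $k$. Hence $C_k(n)=0$, so that $k\ge1$, and (2.3) gives $n\le c_1k$. This too is impossible for large $n$. So $C_n$ is irreducible.

For $n\ge8$ there is a prime $p$ with $n/2<p\le n-3$, and under our assumptions $p\nmid a_1a_2$. By Lemma 2.1 and Hensel's lemma, $C_n$ has an irreducible factor of degree $p$ over $\mathbb Q_p$. So its Galois group has an element of order $p$, which must be a $p$-cycle.

We finish as in [Co]. A transitive group containing a $p$-cycle with $p>n/2$ is primitive. By Jordan's theorem [W, Theorem 13.9], a primitive group containing a $p$-cycle with $p\le n-3$ contains $A_n$. ∎

**Remark 2.1.** The threshold for $n$ must depend on $a$, because $C_n(1;n)=0$.

## 3. The real zeros of Meixner and Krawtchouk polynomials

We treat the two families together. Let $n\ge1$, and let $\beta,m$ be integers satisfying one of the conditions
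$$\text{(M)}\quad\beta\ge1,\ m\ge2;\qquad\qquad\text{(K)}\quad\beta\le-2n,\ m\le-1.$$
Define $F_j(x)$ by
$$\sum_{j\ge0}F_j(x)t^j=(1-mt)^x(1-t)^{-x-\beta}.\tag{3.1}$$
In case (M), $F_n(x)$ is a nonzero multiple of $M_n(x;\beta,1/m)$. In case (K), with $\beta=-N$ and $m=1-q$, we have $F_n(x)=K_n(N-x;N,q)$.

Put
$$z=m-1,\qquad B=2+|\beta|/n,\qquad L=\log|m|.$$
From now on we assume that
$$|m|\ge B^\kappa,\tag{3.2}$$
where $\kappa$ is sufficiently large.

All implied constants are absolute. **The symbol $o(1)$ denotes a quantity tending to $0$ as $\kappa\to\infty$, uniformly in all other variables, including $n$.** Likewise $o(X)$ means $X\cdot o(1)$. Since $B\ge2$, we have $1/L=o(1)$ and $\log B=o(L)$. So factors $e^{O(n)}$ and $B^{O(n)}$ are of the form $|m|^{o(n)}$.

Differentiating (3.1) with respect to $t$ gives
$$(j+1)F_{j+1}(x)=\big((m+1)j+\beta-zx\big)F_j(x)-m(j+\beta-1)F_{j-1}(x).\tag{3.3}$$
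Expanding (3.1) by means of $\frac{1-mt}{1-t}=1-\frac{zt}{1-t}$ gives
$$n!\,F_n(x)=\sum_{k=0}^n\frac{n!}{k!}\binom{n+\beta-1}{n-k}(-z)^kx^{\underline k}.\tag{3.4}$$
Hence $P_n(x)=n!\,(-z)^{-n}F_n(x)$ is monic, and $z\alpha$ is an algebraic integer for every zero $\alpha$ of $P_n$.

The numbers
$$w(k)=\Big(1-\frac1m\Big)^\beta\,\frac{(\beta)_k}{k!\,m^k}\qquad(k=0,1,2,\ldots)$$
are nonnegative and have sum $1$. More than $n$ of them are positive. By (3.1) and the binomial theorem,
$$\sum_kw(k)\sum_{i,j}F_i(k)F_j(k)s^it^j=(1-mst)^{-\beta}$$
for small $s$ and $t$. So $F_0,\ldots,F_n$ are orthogonal for $w$, and
$$h_j=\sum_kw(k)F_j(k)^2=\frac{(\beta)_j}{j!}m^j\ge|m|^j\qquad(0\le j\le n).\tag{3.5}$$
In particular, $P_n$ has $n$ simple real zeros $x_0<x_1<\cdots<x_{n-1}$.

**Lemma 3.1.** *For $0\le i<n$ we have $i<x_i<3n/2$.*

*Proof.* By orthogonality, the polynomials
$$\frac{P_n(x)^2}{x-x_0}\qquad\text{and}\qquad\frac{P_n(x)^2}{(x-x_{i-1})(x-x_i)}\quad(1\le i<n)$$
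have mean zero for $w$. They do not vanish on the whole support of $w$, so each is negative somewhere on it. Thus $x_0>0$, and each interval $(x_{i-1},x_i)$ contains an integer. Induction gives $x_i>i$.

By (3.3), the $x_i$ are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $((m+1)j+\beta)/z$ for $0\le j<n$ and off-diagonal entries $\sqrt{mj(j+\beta-1)}/|z|$ for $1\le j<n$. By (3.2), the former have absolute value at most $(1+o(1))n$ and the latter are $o(n)$. This gives the upper bound. ∎

**Lemma 3.2.** *For every integer $k$ with $0\le k\le9n/10$ we have $P_n(k)\ne0$ and*
$$0<x_k-k\le|m|^{k-n+o(n)}.$$

*Proof.* Cauchy's estimate for (3.1) on the circle $|t|=1/B$ gives
$$|F_n(k)|\le B^n(1+|m|/B)^k(1-1/B)^{-k-|\beta|}\le|m|^kB^{O(n)}.$$
Here we used
$$(1-1/B)^{-|\beta|}\le e^{2|\beta|/B}\le e^{2n}.\tag{3.6}$$
Hence $|P_n(k)|\le n!\,|m|^{k-n}B^{O(n)}$.

Assume inductively that $x_i<i+\frac12$ for $i<k$. Then $k-x_i\ge(k-i)/2$ for $i<k$, while $x_i-k>i-k$ for $i\ge k$. So $P_n(k)\ne0$ and
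$$|P_n(k)|\ge(x_k-k)\,2^{-k}k!\,(n-1-k)!\ge(x_k-k)\,8^{-n}n!.$$
Therefore $x_k-k\le|m|^{k-n}B^{O(n)}$, with a constant independent of $k$. Since $k-n\le-n/10$, this is less than $\frac12$ when $\kappa$ is large, and the induction continues. ∎

**Lemma 3.3.** *For $0\le i<n$ we have $|F_{n-1}(x_i)|\ge|m|^{i-o(n)}$.*

*Proof.* By Gauss quadrature [Sz, §3.4], there are positive numbers $\lambda_j$ such that $\sum_kw(k)Q(k)=\sum_j\lambda_jQ(x_j)$ whenever $\deg Q\le2n-1$.

First take $Q(x)=\binom xi^2$. Since $x_i>i$, we have $Q(x_i)\ge1$. Also $w(k)\le(|\beta|)_k/(k!\,|m|^k)$ and $4B\le|m|$. With (3.6) this gives
$$\lambda_i\le\sum_{k\ge i}4^kw(k)\le\Big(\frac{4B}{|m|}\Big)^i\sum_{k\ge0}\frac{(|\beta|)_k}{k!\,B^k}\le\Big(\frac{4B}{|m|}\Big)^ie^{2n}.$$

Next take $Q(x)=P_n(x)F_{n-1}(x)/(x-x_i)$. By orthogonality,
$$\lambda_iP_n'(x_i)F_{n-1}(x_i)=(n-1)!\,(-z)^{1-n}h_{n-1}.$$
Lemma 3.1 gives $|P_n'(x_i)|\le(2n)^{n-1}$. Using (3.5) we obtain $|F_{n-1}(x_i)|\ge e^{-O(n)}/\lambda_i$. The bound for $\lambda_i$ now gives the assertion. ∎

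## 4. The $p$-adic valuations of $F_{n-1}(\alpha)$

Under (M) or (K), none of the integers $\beta,\beta+1,\ldots,\beta+n-1$ is zero. Let $D$ be their least common multiple. For a zero $\alpha$ of $P_n$ put
$$R(\alpha)=m(n+\beta-1)F_{n-1}(\alpha).$$

**Lemma 4.1.** *We have $\log D=o(nL)$.*

*Proof.* The absolute values of these integers are consecutive. Let $M\le Bn$ be the largest. In Legendre's formula for $v_p\binom Mn$, each power of $p$ that exceeds $n$ and divides $D$ contributes $1$. Hence $D$ divides $\operatorname{lcm}(1,\ldots,n)\binom Mn$, which is at most $e^{O(n)}(eB)^n$. ∎

**Lemma 4.2.** *Let $\alpha\in\overline{\mathbb Q}_p$ be a zero of $P_n$.*

(i) *If $p\nmid m$, then $v_p(R(\alpha))\le v_p(D)$.*

(ii) *If $p\mid m$, there is an integer $\nu=\nu(p,\alpha)$ with $0\le\nu<n$ such that*
$$v_p(R(\alpha))\le v_p(\alpha+\beta+\nu)\quad\text{and}\quad v_p(R(\alpha))\le v_p(D)+(n-\nu)v_p(m).$$

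*Proof.* Let $\phi(t)=\sum_{j=0}^{n-1}F_j(\alpha)t^j$, so that $\phi(0)=1$. By (3.3) and $F_n(\alpha)=0$, all terms but one cancel in the following expression:
$$(1-t)(1-mt)\phi'(t)-(\beta-z\alpha-m\beta t)\phi(t)=R(\alpha)t^n.$$
Equivalently,
$$\frac{\phi'(t)}{\phi(t)}+\frac{\alpha+\beta}{t-1}-\frac\alpha{t-1/m}=\frac{R(\alpha)\,t^n}{(1-t)(1-mt)\phi(t)}.\tag{4.1}$$

Let $\|\cdot\|_\rho$ be the Gauss norm of radius $\rho$ on $\overline{\mathbb Q}_p(t)$. For a rational function $H$, the sum of its residues in the disc $|t|_p\le\rho$ has absolute value at most $\rho\|H\|_\rho$. Indeed, this sum is the coefficient of $t^{-1}$ in the Laurent expansion of $H$ on a thin annulus just outside the disc, and the Gauss norm is continuous in $\rho$.

Let $\nu$ be the number of zeros of $\phi$ with $|t|_p\le1$, counted with multiplicity. Writing $\phi$ as a product of factors $1-t/t_i$, we see that $\|\phi\|_\rho\ge\rho^\nu$ for all $\rho\ge1$.

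Suppose that $p\nmid m$, and take $\rho=1$. The residues on the left of (4.1) add up to $\nu+\beta$. The right side has norm at most $|R(\alpha)|_p$. Thus $|R(\alpha)|_p\ge|\nu+\beta|_p\ge|D|_p$, which is (i).

Suppose that $p\mid m$. For $\rho=1$ the pole $1/m$ lies outside the disc, so the same argument gives $|R(\alpha)|_p\ge|\nu+\alpha+\beta|_p$.

For $\rho=|m|_p^{-1}$ the residues add up to $\nu'+\beta$ for some integer $\nu'$ with $0\le\nu'<n$. Here $\|1-t\|_\rho=\rho$ and $\|1-mt\|_\rho=1$. Hence
$$|D|_p\le|\nu'+\beta|_p\le|R(\alpha)|_p\,\rho^{\,n-\nu}.$$
These are the two inequalities in (ii). ∎

## 5. Values of a rational factor at the integers

Let $g\in\mathbb Q[x]$ be a monic factor of $P_n$ of degree $d\ge1$. Put $\Lambda=\log(en/d)$, so that
$$\Lambda\ge1\qquad\text{and}\qquad d\Lambda\le n.\tag{5.1}$$
For $p\nmid z$ the zeros of $g$ are $p$-integral. For such $p$ and $r\in\mathbb Z$ set
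$$N_{p,r}=\sum_{g(\alpha)=0}\min\big(v_p(\alpha-r),1\big).$$
This depends only on $r$ modulo $p$.

**Lemma 5.1.** *Let $p\nmid z$. Then $v_p(g(k))\ge N_{p,k}$ for all $k\in\mathbb Z$, and*
$$d-p\le\sum_{r\bmod p}N_{p,r}\le d,\qquad\sum_{r\bmod p}N_{p,r}^2\le v_p(\operatorname{disc}g)+d.$$

*Proof.* The first assertion is immediate. For each zero $\alpha$ of $P_n$, at most one residue $r$ has $v_p(\alpha-r)>0$. So
$$\psi(\alpha)=\sum_{r\bmod p}\min(v_p(\alpha-r),1)$$
lies in $[0,1]$.

Substitute $x=r+pt$ in (3.4). The polynomial $(r+pt)^{\underline k}$ is divisible by $p^{[k/p]}$ in $\mathbb Z[t]$, and $n!/k!$ is divisible by $p^{[n/p]-[k/p]}$. Hence every coefficient of
$$P_n(r+pt)=\prod_\alpha(r-\alpha+pt)$$
has valuation at least $[n/p]$. By Gauss's lemma, $\sum_\alpha\min(v_p(\alpha-r),1)\ge[n/p]$.

Summing over $r$ gives
$$\sum_{P_n(\alpha)=0}(1-\psi(\alpha))\le n-p[n/p]<p.$$
All terms are nonnegative, so the same bound holds for the zeros of $g$. This gives the bounds for $\sum_r N_{p,r}$.

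If two distinct zeros $\alpha,\alpha'$ of $g$ belong to the same residue $r$, then
$$v_p(\alpha-\alpha')\ge\min(\psi(\alpha),\psi(\alpha'))\ge\psi(\alpha)\psi(\alpha').$$
For other pairs $v_p(\alpha-\alpha')\ge0$. Summing over ordered pairs gives $v_p(\operatorname{disc}g)\ge\sum_rN_{p,r}^2-d$. ∎

For an integer $k$ with $g(k)\ne0$ define
$$\delta(k)=\min\Big(1,\min_{g(\alpha)=0}|k-\alpha|\Big),\qquad\mu(k)=\sum_{p\mid m}v_p(g(k))\log p.$$
Both $\log(1/\delta(k))$ and $\mu(k)$ are nonnegative. Liouville's inequality bounds their sum only up to a term $d\log n$. The next lemma shows that, on average over $k$, this term can be replaced by one involving only $\log(en/d)$. This is what makes our results uniform in $n$.

**Lemma 5.2.** *Let $S\subset[-Bn,Bn]$ be a set of $s$ integers, of diameter at most $n$, on which $g$ does not vanish. Then*
$$\sum_{k\in S}\Big(\log\frac1{\delta(k)}+\mu(k)\Big)\le(1+o(1))\,sdL+O\big(d(s+d)\Lambda\sqrt L\big).$$

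*Proof.* Let $\mathcal P$ be the set of primes $p\le d$ with $p\nmid mz$. Treating $p\le L$ and $p>L$ separately gives $\sum_{p\mid mz}(\log p)/p=O(\log L)$. So by (1.7),
$$\sum_{p\in\mathcal P}\frac{\log p}p=\log d+O(\log L).\tag{5.2}$$

For $k\in S$, the number $z^dg(k)$ is a nonzero integer. By Lemma 3.1 its absolute value is at most $\delta(k)(2Bn|z|)^d$. Therefore
$$\log\frac1{\delta(k)}+\mu(k)+\sum_{p\in\mathcal P}N_{p,k}\log p\le d\log n+(1+o(1))dL.$$
It is thus enough to prove that
$$T=\sum_{k\in S}\sum_{p\in\mathcal P}N_{p,k}\log p\ \ge\ sd\log n-O\big(d(s+d)\Lambda\sqrt L\big).\tag{5.3}$$

Let $s_{p,r}$ be the number of $k\in S$ with $k\equiv r\pmod p$, and let $d_p=\sum_rN_{p,r}$. Set
$$U_p=\sum_{r\bmod p}\Big(N_{p,r}-\frac{d_p}p\Big)^2,\qquad V_p=\sum_{r\bmod p}\Big(s_{p,r}-\frac sp\Big)^2.$$
By the Cauchy–Schwarz inequality,
$$T\ge s\sum_{p\in\mathcal P}\frac{d_p\log p}p-\Big(\sum_{p\in\mathcal P}U_p\log p\Big)^{1/2}\Big(\sum_{p\in\mathcal P}V_p\log p\Big)^{1/2}.\tag{5.4}$$
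Since $d_p\ge d-p$, (5.2) shows that the first term is at least
$$sd\log d-O(sd\log L)\ge sd\log n-O(sd\Lambda\sqrt L).$$

For $p\in\mathcal P$, Lemma 5.1 gives
$$U_p=\sum_rN_{p,r}^2-\frac{d_p^2}p\le v_p(\operatorname{disc}g)+3d-\frac{d^2}p.$$
The number $z^{d(d-1)}\operatorname{disc}g$ is a nonzero integer of absolute value at most $(2n|z|)^{d^2}$. Hence
$$\sum_{p\in\mathcal P}U_p\log p\le d^2\log(2n|z|)-d^2\log d+O(d^2\log L)=O(d^2L\Lambda).$$

Finally, as in the larger sieve,
$$\sum_{p\le d}\log p\sum_rs_{p,r}(s_{p,r}-1)\le\sum_{\substack{k,k'\in S\\k\ne k'}}\log|k-k'|\le s^2\log n.$$
Since $V_p=\sum_rs_{p,r}^2-s^2/p\ge0$ for every prime $p$, we obtain
$$\sum_{p\in\mathcal P}V_p\log p\le\sum_{p\le d}V_p\log p\le s^2\log\frac nd+O(s^2+sd)=O\big((s+d)^2\Lambda\big).$$
Inserting these three estimates in (5.4) gives (5.3). ∎

## 6. Irreducibility of $M_n(x;\beta,1/m)$ and $K_n(x;N,q)$

**Theorem 6.1.** *There is an absolute constant $\kappa$ such that $F_n(x)$ is irreducible over $\mathbb Q$ whenever $n\ge1$, the integers $\beta,m$ satisfy* (M) *or* (K)*, and $|m|\ge(2+|\beta|/n)^\kappa$.*

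*Proof.* Suppose that $P_n=gh$ with monic $g,h\in\mathbb Q[x]$ and $1\le d=\deg g\le n/2$.

We first show that $d$ is small. There are more than $n/40$ integers $k$ with $0\le k\le n/40$. One of the two factors, say of degree $d'$, vanishes at $x_k$ for $s>n/80$ of these $k$. Apply Lemma 5.2 to that factor and those integers. By Lemma 3.2 and (5.1),
$$s\Big(\frac{39}{40}-o(1)\Big)nL\le(1+o(1))sd'L+O(n^2\sqrt L).$$
Thus $d'\ge(\frac{39}{40}-o(1))n$. For large $\kappa$ this factor must be $h$, and
$$d\le n/20.\tag{6.1}$$
In particular $n\ge20$.

Next we bound from below the rational number
$$\mathcal N=\prod_{g(\alpha)=0}R(\alpha).$$
Apply Lemma 5.2 to $g$ and the set of integers $k$ with $0\le k\le9n/10$ and $g(x_k)=0$. Its size $s$ is at most $d$, and we obtain
$$s\Big(\frac1{10}-o(1)\Big)nL\le(1+o(1))sdL+O(dn\sqrt L).$$
By (6.1) this gives $s=O(d/\sqrt L)=o(d)$. So all but $o(d)$ of the zeros $x_i$ of $g$ have $i>9n/10$. Since $|R(x_i)|\ge|F_{n-1}(x_i)|$, Lemma 3.3 shows that $\mathcal N\ne0$ and
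$$\log|\mathcal N|\ge\Big(\frac9{10}-o(1)\Big)dnL.\tag{6.2}$$

Now we bound $\mathcal N$ from above. Let $p\mid m$, let $\alpha\in\overline{\mathbb Q}_p$ be a zero of $g$, and let $\nu=\nu(p,\alpha)$ be as in Lemma 4.2(ii). If $\nu>n/2$, the second inequality of that lemma gives
$$v_p(R(\alpha))\le v_p(D)+\tfrac n2\,v_p(m).$$
If $\nu\le n/2$, the average of the two inequalities gives
$$v_p(R(\alpha))\le v_p(D)+\tfrac n2\,v_p(m)+\tfrac12\,v_p(\alpha+\beta+\nu).$$

Let $S$ be the set of all integers $-\beta-\nu(p,\alpha)$ arising in the second case. Its elements are negative in case (M), and at least $3n/2$ in case (K). By Lemma 3.1, $g$ does not vanish on $S$.

For $p\mid m$ we have $v_p(\alpha-k)\ge0$ for all zeros $\alpha$ and all integers $k$. We sum the above inequalities over $\alpha$ and $p\mid m$, and use Lemma 4.2(i) at the other primes. This gives
$$\log|\mathcal N|=\sum_pv_p(\mathcal N)\log p\le d\log D+\frac12dnL+\frac12\sum_{k\in S}\mu(k).\tag{6.3}$$

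Put $s=|S|$. Then $s\le n/2+1\le11n/20$. Also $s\le2dL$, since $m$ has at most $2L$ prime divisors. If $s>0$, it follows that
$$s\Lambda\le s\log(2eLn/s)\le n\log(2eL),$$
because the middle expression is increasing for $0<s\le n$. So Lemma 5.2 and (5.1) give
$$\sum_{k\in S}\mu(k)\le(1+o(1))sdL+O(dn\sqrt L\log L)\le\Big(\frac{11}{20}+o(1)\Big)dnL.$$
The same bound is trivial if $s=0$.

By (6.3) and Lemma 4.1 we conclude that
$$\log|\mathcal N|\le\Big(\frac{31}{40}+o(1)\Big)dnL.$$
Since $\frac{31}{40}<\frac9{10}$, this contradicts (6.2) once $\kappa$ is large enough. ∎

**Corollary 6.1.** *Let $\beta$ and $m$ be positive integers with $m\ge(2+\beta)^\kappa$. Then $M_n(x;\beta,1/m)$ is irreducible over $\mathbb Q$ for every $n\ge1$. In particular, no two of these polynomials have a common zero.*

*Proof.* Use case (M) of Theorem 6.1 and the inequality $\beta/n\le\beta$. Irreducible polynomials of different degrees are coprime. ∎

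**Corollary 6.2.** *Let $n,N,q$ be positive integers with $n\le N/2$ and $q-1\ge(2+N/n)^\kappa$. Then $K_n(x;N,q)$ is irreducible over $\mathbb Q$.*

*Proof.* Take $\beta=-N$ and $m=1-q$ in case (K) of Theorem 6.1. ∎

**Remark 6.1.** Restrictions of both kinds in Theorem 6.1 are needed. We have $M_n(1;\beta,1/m)=0$ when $\beta=n(m-1)$, so the lower bound for $m$ must grow with $\beta/n$. We also have $K_n(1;N,q)=0$ when $n=(q-1)N/q$, so the condition $n\le N/2$ cannot be replaced by $n\le N$.
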